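\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gon}{gon}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\H{\mathbb{H}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\p}{\mathfrak{p}}
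\newcommand{\fl}{\mathfrak{l}}
\newcommand{\n}{\mathfrak{n}}

\title[Real multiplication, uniformly in the dimension]{Torsion and monodromy of abelian varieties with real multiplication, uniformly in the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a nonisotrivial family of abelian varieties over a complex curve with real multiplication by a field $F$, and let $\p\mid p$ be a prime of $F$ with $F_\p=\Q_p$. We show that the index of the $\p$-adic monodromy group divides $w(p-1)$ times the degree of each Hodge line bundle of $A$, where $w=24$ unless $F$ has a nontrivial real cyclotomic subfield. This gives an open image theorem which is linear in the Euler characteristic of the base and does not involve the dimension of $A$. It also gives the exact order of growth of the least genus of a curve over which such a family has a $\p^r$-torsion section. We further bound full $\p$-level structures in terms of the genus or the gonality alone, again independently of the dimension. The proofs use reduction modulo $\p$ in place of hyperbolic geometry.
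\end{abstract}

\maketitle

\section*{Statement of Results}

The theorems of Mazur \cite{Ma} and Merel \cite{Me} on torsion of elliptic curves over number fields have an elementary counterpart over a complex curve $C$. A nonisotrivial elliptic curve $E/C$ makes $C$ a cover of the moduli stack of elliptic curves, of degree $24\deg\omega_E$, and this cover factors through the modular curve attached to the monodromy group. Hence:

\begin{theorem*}[Classical]
The index in $\SL_2(\Z)$ of the monodromy group of $E/C$ divides $24\deg\omega_E$.
\end{theorem*}

The same factorization shows that a section of order $N$ requires a base of genus about $N^2$.

For abelian varieties of dimension $n>1$ the base no longer dominates the moduli space, and there is no covering degree to compare with the index. The \emph{geometric torsion conjecture} predicts that the torsion of a family with no isotrivial part is nevertheless bounded in terms of $n$ and the genus of $C$. Bakker and Tsimerman \cite{BT} proved this for abelian varieties with real multiplication, and Looper and Yap \cite{LY} recently proved it in general, with the gonality in place of the genus. See also \cite{GG}, as well as \cite{CT,JSX} for $p$-primary torsion and \cite{HT,Br} for full level structures.

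Two questions remain: what is the true size of the bound, and does it really depend on $n$? The method of \cite{BT} sees a torsion ideal $\n$ through a power of $(\Nm\n)^{1/n}$, so it weakens as $n$ grows. This paper addresses both questions for real multiplication, at primes of degree one.

Throughout, $F$ is a totally real field of degree $n$, and $C$ is a smooth connected complex curve of genus $g$ with $s$ punctures. A \emph{family} is an abelian scheme $A/C$ of relative dimension $n$ with an embedding $\O_F\to\End(A)$. Its Hodge bundle is a sum of line bundles $\omega_\sigma$ indexed by the embeddings $\sigma:F\to\R$, and $d_\sigma\in\Q$ is the stable degree of $\omega_\sigma$. A prime $\p\mid p$ of $F$ has \emph{degree one} if $F_\p=\Q_p$. Such primes have density one among the primes of $F$. We write $H_\p\subset\SL_2(\Z_p)$ for the closure of the monodromy group acting on the $\p$-adic Tate module.

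The field enters through two constants. Let $w=w_2(F)$ be the largest integer such that $\operatorname{Gal}(F(\mu_w)/F)$ is killed by $2$, and let $m$ be the largest integer with $\cos(2\pi/m)\in F$. Both are bounded in terms of $n$. If $F$ contains no irrational number of the form $\cos(2\pi/j)$, for example if it has no nontrivial abelian subfield, then
\[w=24,\qquad m=6,\]
however large $n$ is.

The main result is that the classical theorem survives in every dimension, up to a factor $p-1$.

\begin{introthm}\label{index}
Let $A/C$ be a nonisotrivial family and $\p$ a prime of degree one. Then for every $\sigma$ the number $wd_\sigma$ is a positive integer, and
\[[\SL_2(\Z_p):H_\p]\quad\text{divides}\quad (p-1)\,w\,d_\sigma .\]
\end{introthm}

This gives a geometric form of Serre's uniformity conjecture in which the dimension does not appear.

\begin{introcor}\label{serre}
In the same situation,
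\[[\SL_2(\Z_p):H_\p]\le \tfrac12\,w\,(p-1)(2g-2+s),\]
and $H_\p=\SL_2(\Z_p)$ as soon as $p\ge w(2g-2+s)$.
\end{introcor}

Modular curves show that linear dependence on $2g-2+s$ is best possible in both statements. For torsion, the number of punctures can be removed using the cusp estimate of \cite{BT}.

\begin{introthm}\label{optimal}
For every $n$ and $\epsilon>0$ there is an $N_0$ with the following property. Let $A/C$ be a nonisotrivial family of dimension $n$, let $\p$ have degree one, and suppose $p^r\ge N_0$.
\begin{enumerate}
\item If $A$ has a section with annihilator $\p^r$, then $g\ge(1-\epsilon)(p+1)p^{2r-2}/w$.
\item If $A[\p^r]$ is constant, then $g\ge(1-\epsilon)(p+1)p^{3r-2}/w$.
\end{enumerate}
\end{introthm}

Nothing is assumed about the reduction of $A$, and $C$ may be complete. For every $F$, the families $E\otimes_\Z\O_F$ over the modular curves $X_1(p^r)$ and $X(p^r)$ attain these bounds up to a factor of $(p-1)w/24+o(1)$. Thus for fixed $\p$ the least possible genus has exact order $p^{2r}$ in (1) and $p^{3r}$ in (2).

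Only the threshold $N_0$ in Theorem \ref{optimal} depends on $n$. At the cost of a smaller exponent we can dispense with it, and we can also treat the gonality.

\begin{introthm}\label{absolute}
Let $A/C$ be a nonisotrivial family, let $\p$ have degree one, and let $r\ge1$. Suppose that $A[\p^r]$ is constant, or that $A$ has a section with annihilator $\p^{2r}$. Then:
\begin{enumerate}
\item $p+1<2m\gon(C)$;
\item $g\ge\frac12(p-1)p^{r-1}$, unless $\cos\frac{2\pi}{p+1}\in F$.
\end{enumerate}
\end{introthm}

When $m=6$ the exceptions in (2) are $p=2,3,5$, which are exactly the primes for which $X(p)$ is rational. For $p^r=7$ the bound $g\geq 3$ is attained by the Klein quartic. In particular:

\begin{introcor}\label{lowgenus}
Suppose $m=6$ and $g\le2$. A nonisotrivial family of any dimension has no full $\p$-level structure, and no section with annihilator $\p^2$, at any prime $\p$ of degree one with $p\ge7$.
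\end{introcor}

The closest earlier result that is independent of the dimension is due to Litt \cite{Lit}. He bounds the level of triviality of arithmetic $p$-adic local systems of any rank on a fixed variety, with a constant depending on that variety. The bounds above depend on $C$ only through its numerical invariants.

These results have definite limits. They say nothing about number fields. We do not know whether the factor $p-1$ in Theorem \ref{index} is necessary, nor what the right statement is at primes of higher degree. Some hypothesis on $\p$ is needed for a bound independent of $F$: the abelian varieties of \cite{Da} give, for each odd $p$, a family over $\P^1\smallsetminus\{0,1,\infty\}$ with $F=\Q(\cos\frac{2\pi}{p})$ and a section of order $p$. Finally, for a section of prime order our bounds involve either $s$ or $n$.

The idea of the proofs is that a modular curve is still present locally. The $\p$-divisible group of $A$ has height two and dimension one, so a $p$-adic model of $C$ looks at each point like a cover of a modular curve. For Theorem \ref{index} we recover the numerical shape of the special fiber of $X(p^r)$, as described by Katz and Mazur \cite{KM}, from the invariance of $d_\sigma$ under isogeny. The local tools are the partial Hasse invariant and partial Frobenius (see \cite{GO}) and Igusa's ramification argument \cite{Ig,Ka}. For Theorem \ref{absolute} we find a component in the supersingular locus modeled on those discovered for modular curves in \cite{Ed,BW}. Its gonality is bounded with Castelnuovo's inequality, as in \cite{Po}.

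\subsection*{Outline}
Section \ref{families} recalls the basic properties of families and constructs their $p$-adic models. In Section \ref{fiber} we compute the degree of the Hodge bundle on each component of the special fiber. Section \ref{monodromy} adds up these contributions to prove Theorem \ref{index}, Corollary \ref{serre} and Theorem \ref{optimal}. Section \ref{supersingular} studies the supersingular locus and proves Theorem \ref{absolute}.

\section{Families with real multiplication}\label{families}

\subsection*{Hodge degrees}
Let $A/C$ be a family. Its first homology is a local system $V$ of projective $\O_F$-modules of rank two. The determinant $\bigwedge^2_{\O_F}V$ is a polarizable integral variation of type $(-1,-1)$, so it has finite monodromy. This monodromy is totally positive, since it preserves the orientation of each $V\otimes_\sigma\R$, and is therefore trivial. Hence $A$ has an $\O_F$-linear polarization over $C$, and $H_\p\subset\SL_2(\Z_p)$.

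Choose a finite cover $C'\to C$ such that $A$ extends to a semiabelian scheme over the smooth completion $\overline{C'}$. By definition, $d_\sigma$ is the degree of $\omega_\sigma$ on $\overline{C'}$ divided by the degree of the cover. It is multiplied by the degree under pullback. It is unchanged by $\O_F$-linear isogenies, as these are \'etale in characteristic zero.

\begin{lemma}\label{arakelov}
If $A/C$ is nonisotrivial, then $0<2d_\sigma\le 2g-2+s$ for all $\sigma$.
\end{lemma}
\begin{proof}
Let $\tau_\sigma$ be the period map at $\sigma$, from the universal cover of $C$ to $\H$. The number $4\pi d_\sigma$ is the area of $C$ for the pullback by $\tau_\sigma$ of the metric of curvature $-1$. The upper bound follows from the Schwarz lemma and Gauss--Bonnet.

If $d_\sigma=0$ then $\tau_\sigma$ is constant. The monodromy group then embeds in the stabilizer of a point of $\H$, so it is abelian. The identity component of its Zariski closure is semisimple \cite[4.2.9]{De}, so it is finite, and $A$ is isotrivial.
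\end{proof}

\subsection*{Auxiliary level}
We use the following standard fact \cite{Ra,DP,Di}. Let $\fl\mid\ell$ be a prime of $F$ of sufficiently large norm. Then abelian varieties with real multiplication by $\O_F$, a polarization of given type, and a nonzero $\fl$-torsion point have a fine moduli scheme over $\Z[1/\ell,\mu_\ell]$. This scheme has a proper toroidal compactification, over which the universal family extends to a semiabelian scheme. We call such a prime \emph{auxiliary} if also $\ell\ne p$.

The cost of adding an auxiliary torsion point is measured by $w$.

\begin{lemma}\label{gcd}
The greatest common divisor of $(\Nm\fl)^2-1$, over all auxiliary $\fl$, is $w$.
\end{lemma}
\begin{proof}
Only finitely many primes are excluded. By the Chebotarev theorem, if $j$ divides all these numbers then $\operatorname{Gal}(F(\mu_j)/F)\subset(\Z/j)^\times$ is killed by $2$, so $j\mid w$. Conversely $(\Nm\fl)^2\equiv1\bmod w$ whenever $\fl\nmid w$.
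\end{proof}

\subsection*{Models}
Fix $\sigma$ and a prime $\p$ of degree one. Since $\operatorname{Aut}(\C)$ permutes the embeddings of $F$ transitively, there is a field isomorphism $\C\cong\overline{\Q}_p$ carrying $\sigma$ to the embedding $F\subset F_\p=\Q_p$. We use it to regard all our data as defined over a complete discretely valued extension $K$ of $\Q_p$ with residue field $k=\overline{\F}_p$. We replace $K$ by finite extensions as needed. Degrees, genera and geometric gonalities are not affected.

\begin{lemma}\label{model}
Suppose given finitely many families over $C$, each with a nonzero $\fl$-torsion section for an auxiliary $\fl$. After enlarging $K$, there is a proper semistable model $\cC/\O_K$ of $\overline C$ over which they all extend to semiabelian schemes. It can be chosen to dominate a given model, and to carry the action of a given finite group of automorphisms of $C$.
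\end{lemma}
\begin{proof}
Start with any proper model. Take the closure of the joint graph of the classifying maps to the toroidal compactifications, and then the join of its translates under the group. After a finite extension there is a minimal semistable model dominating the result \cite{Liu}. The group acts on it by minimality. Now pull back the semiabelian schemes.
\end{proof}

Over a normal base, homomorphisms between semiabelian schemes extend uniquely from the generic point \cite[I.2.7]{FC}. In particular the action of $\O_F$ extends.

Let $\cB$ be a semiabelian scheme with $\O_F$-action over a $\Z_p$-scheme. Its sheaf of invariant differentials is a module over $\O_F\otimes\Z_p$, and we write $\omega(\cB)$ for the direct factor belonging to $\p$. Exactly one embedding of $F$ in $\overline\Q_p$ induces $\p$. So if $\cA/\cC$ extends $A$, then $\omega(\cA)$ is a line bundle whose generic fiber is $\omega_\sigma$.

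By a \emph{component} we mean the normalization $W$ of an irreducible component of $\cC_k$. Since $\cC_k$ is reduced,
\begin{equation}\label{sum}
d_\sigma=\sum_W\deg_W\omega(\cA).
\end{equation}

\section{Curves in the special fiber}\label{fiber}

\subsection*{The Hasse invariant}
Let $\cA/\cC$ be as above and put $\omega=\omega(\cA)$. The character group of the toric part of a geometric fiber is an $\O_F$-module of $\Z$-rank at most $n$. Each fiber is therefore either a torus or an abelian variety. Over the abelian locus, $\cG=\cA[\p^\infty]$ is a $p$-divisible group of height two and dimension one. In characteristic $p$ such a group is either ordinary or connected, and in the second case we call it \emph{supersingular}.

On $\cC_k$, Verschiebung induces a map $\omega\to\omega^p$, that is, a section
\[h\in H^0(\cC_k,\omega^{p-1}).\]
It vanishes exactly at the supersingular points. We call a component toric, ordinary or supersingular according to its generic point. The type is unchanged by $\O_F$-linear isogenies.

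\begin{lemma}\label{zero}
If $W$ is toric or supersingular, then $\deg_W\omega=0$.
\end{lemma}
\begin{proof}
The toric rank can only rise under specialization. So in the first case $\cA|_W$ is a torus. It splits on a finite \'etale cover of $W$, and there $\omega$ becomes trivial.

In the second case $h=0$ on $W$, so $\cG|_W$ is a one-dimensional formal group of height two at every point. In a local coordinate, $[p](X)=aX^{p^2}+\cdots$ with $a$ a unit. These leading coefficients trivialize $\omega^{p^2-1}$.
\end{proof}

The next lemma is Igusa's argument.

\begin{lemma}\label{igusa}
Let $W$ be ordinary, and suppose the \'etale quotient of $\cG[p^r]$ is constant over $k(W)$. Then $p^{r-1}$ divides $\deg_W\omega$.
\end{lemma}
\begin{proof}
The section $h$ has $(p-1)\deg_W\omega$ zeros on $W$. It suffices to show that the order $a$ of each zero is divisible by $(p-1)p^{r-1}$.

Over the completed local ring $k[[t]]$ at a zero, $\cG$ is a formal group, and Verschiebung is given by a power series $f(Y)=hY+\cdots$. Modulo $h$ it is a series in $Y^p$, and the coefficient of $Y^p$ is a unit. The $r$-fold Verschiebung is $f\circ f^{(p)}\circ\cdots\circ f^{(p^{r-1})}$. Over $k((t))$ its kernel is the \'etale quotient of $\cG[p^r]$, so it has a generator $y_r\in tk[[t]]$.

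Put $y_i=f^{(p^i)}(y_{i+1})$ for $1\le i<r$. Then $y_1$ is a nonzero root of $f$, so $\ord y_1=a/(p-1)$. For $i\ge1$, the terms of $f^{(p^i)}(y_{i+1})$ with exponent prime to $p$ have order greater than $a$. The remaining terms have a sum of order $p\ord y_{i+1}$. By induction $\ord y_i\le a$, and so $\ord y_i=p\ord y_{i+1}$. Thus $a=(p-1)p^{r-1}\ord y_r$.
\end{proof}

\subsection*{Partial Frobenius}
Let $\cB$ be a semiabelian scheme with $\O_F$-action over a component $W$. The kernel of the Frobenius map $\cB\to\cB^{(p^j)}$ is finite and flat, and it decomposes according to the primes of $F$ above $p$. Let $\cB^{[j]}$ be the quotient of $\cB$ by the factor belonging to $\p$. The kernel of $\cB^{[j]}\to\cB^{(p^j)}$ is killed by an element of $\O_F$ prime to $\p$. Hence
\begin{equation}\label{frob}
\omega(\cB^{[j]})\cong\omega(\cB)^{p^j}.
\end{equation}

\subsection*{Ordinary components}
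Suppose now that $A[\p^r]\cong(\Z/p^r)^2$ is constant and that $A$ has an auxiliary torsion section. Let $\mathcal P$ be the set of cyclic subgroups of $A[\p^r]$ of order $p^r$. These are $\O_F$-stable, because $\O_F/\p^r=\Z/p^r$. Each quotient $A_L=A/L$ is again a family with an auxiliary torsion section. Choose $\cC$ so that all the $A_L$ extend to semiabelian schemes $\cA_L$, with $\p$-divisible groups $\cG_L$.

Let $W$ be ordinary, and let $R$ be the completed local ring of $\cC$ at its generic point. Over $R$ we have the connected--\'etale sequence
\[0\to\cG^0\to\cG\to\cG^{\mathrm{et}}\to0.\]
The generic fiber of $\cG^0[p^r]$ is an element $L_W\in\mathcal P$.

\begin{prop}\label{component}
There is an integer $\delta_W$, divisible by $p^{r-1}$, such that
\[\deg_W\omega(\cA_L)=|L\cap L_W|^2\,\delta_W\qquad\text{for all }L\in\mathcal P.\]
\end{prop}
\begin{proof}
Write $|L\cap L_W|=p^j$. Inside $(\Z/p^r)^2$ we have
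\[L+L_W=L_W+A[\p^{r-j}].\]
Let $B/R$ be the quotient of $\cA_R$ by the flat closure of this subgroup. We describe $B$ in two ways, using that a finite flat subgroup of $\cA_R$ is determined by its generic fiber.

First, the connected part of $\cG_L$ is $\cG^0/\cG^0[p^j]$, and its $p^{r-j}$-torsion is the image of $\cG^0[p^r]$. So $B=\cA_L/\cG_L^0[p^{r-j}]$. Second, $B$ is the quotient of $\cA/\cG^0[p^j]$ by its full $\p^{r-j}$-torsion.

Over $k(W)$, the group $\cG^0[p^j]$ is the kernel of the $j$-fold Frobenius of $\cG$, and likewise for $\cG_L$. The two descriptions therefore give an $\O_F$-linear isomorphism
\[\cA_L^{[r-j]}\cong\cA^{[j]}\otimes_{\O_F}\p^{\,j-r}\]
over $k(W)$. It extends to all of $W$, since $W$ is normal. Tensoring with a fractional ideal does not change the isomorphism class of $\omega$. By \eqref{frob},
\[p^{r-j}\deg_W\omega(\cA_L)=p^j\deg_W\omega(\cA).\]
This is the required formula, with $\delta_W=p^{-r}\deg_W\omega(\cA)$.

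Now take $L$ with $j=0$, so that $\delta_W=\deg_W\omega(\cA_L)$. The \'etale group scheme $\cG^{\mathrm{et}}[p^r]$ over $R$ has constant generic fiber, so it is constant. Moreover
\[\cG_L^{\mathrm{et}}=\cG^{\mathrm{et}}/\cG^{\mathrm{et}}[p^r]\cong\cG^{\mathrm{et}}.\]
Lemma \ref{igusa} applied to $\cA_L$ shows that $p^{r-1}\mid\delta_W$.
\end{proof}

\section{Monodromy: uniformity in the Euler characteristic}\label{monodromy}

On the modular curve $X(p^r)$, the group $\SL_2(\Z/p^r)$ permutes the ordinary components transitively. Our curve $C$ need have no automorphisms, but its components turn out to be just as evenly distributed over $\mathcal P$.

\begin{prop}\label{full}
If $A[\p^r]$ is constant and $A$ has an auxiliary torsion section, then $(p+1)p^{3r-2}$ divides $d_\sigma$.
\end{prop}
\begin{proof}
For $M\in\mathcal P$, let $D(M)$ be the sum of $\delta_W$ over the ordinary components with $L_W=M$. It is a multiple of $p^{r-1}$. All the families $A_L$ have the same degree $d_\sigma$. By \eqref{sum}, Lemma \ref{zero} and Proposition \ref{component},
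\begin{equation}\label{system}
\sum_{M\in\mathcal P}|L\cap M|^2D(M)=d_\sigma\qquad\text{for all }L\in\mathcal P.
\end{equation}

For $0\le i\le r$, let $J_i$ be the matrix whose $(L,M)$ entry is $1$ if $L[p^i]=M[p^i]$ and $0$ otherwise. The matrix of \eqref{system} is
\[J_0+\sum_{i=1}^r(p^{2i}-p^{2i-2})J_i.\]
Each $J_i$ is the matrix of an equivalence relation, hence positive semidefinite, and $J_r$ is the identity. So the system has a unique solution.

The row sums of $J_0$ are $(p+1)p^{r-1}$, and those of $J_i$ are $p^{r-i}$ for $i\ge1$. Every row of the system therefore sums to
\[(p+1)p^{r-1}+\sum_{i=1}^r(p^2-1)p^{r+i-2}=(p+1)p^{2r-1}.\]
The unique solution is thus constant, and $d_\sigma=(p+1)p^{2r-1}D(M)$ for every $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{index}]
Let $H_r$ be the image of $H_\p$ in $\SL_2(\Z/p^r)$, and let $\fl$ be auxiliary. The nonzero points of $A[\fl]$ form a finite \'etale cover of $C$. Let $C_i$ be its connected components and $e_i$ their degrees, so that $\sum e_i=(\Nm\fl)^2-1$. The family is semistable over $C_i$, so $e_id_\sigma\in\Z$. Summing over $i$ and using Lemma \ref{gcd} gives $wd_\sigma\in\Z$. It is positive by Lemma \ref{arakelov}.

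The group $A[\p^r]$ becomes constant on a connected cover of $C_i$ whose degree divides $|H_r|$. By Proposition \ref{full},
\[e_i|H_r|d_\sigma\in(p+1)p^{3r-2}\Z.\]
Summing over $i$ and varying $\fl$, we may replace $e_i$ by $w$. Since $|\SL_2(\Z/p^r)|=(p^2-1)p^{3r-2}$, this says that $[\SL_2(\Z/p^r):H_r]$ divides $(p-1)wd_\sigma$. This holds for all $r$, and $H_\p$ is closed, so the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{serre}]
The inequality follows from Theorem \ref{index} and Lemma \ref{arakelov}.

Suppose $p\ge w(2g-2+s)$, so that in particular $p\geq5$, and suppose $H_\p\ne\SL_2(\Z_p)$. A closed subgroup surjecting onto $\SL_2(\F_p)$ is all of $\SL_2(\Z_p)$ \cite[IV.3.4]{Se}, so $H_1$ is a proper subgroup. It therefore either has order prime to $p$ or lies in a Borel subgroup. Accordingly its index is divisible by $p$ or by $p+1$. Theorem \ref{index} gives $p\mid wd_\sigma$ or $p+1\mid 2wd_\sigma$. In both cases $p<2wd_\sigma\le w(2g-2+s)$, a contradiction.
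\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}]
In case (1), $H_\p$ fixes a vector of order $p^r$ in $(\Z/p^r)^2$. The group $\SL_2(\Z_p)$ permutes the $(p^2-1)p^{2r-2}$ such vectors transitively, so this number divides the index. By Theorem \ref{index}, $d_\sigma\ge(p+1)p^{2r-2}/w$ for every $\sigma$. In case (2) we get $d_\sigma\ge(p+1)p^{3r-2}/w$ in the same way.

In both cases $C$ maps to a Hilbert modular variety $X_1(\p^r)$, and its hyperbolic volume there is $4\pi\sum_\sigma d_\sigma$. By \cite[\S5]{BT}, there is an $N_0=N_0(n,\epsilon)$ such that every curve in $X_1(\n)$ with $\Nm\n\ge N_0$ satisfies
\[(1-\epsilon)\frac{\operatorname{vol}(C)}{2\pi n}\le 2g-2.\]
Thus $g-1\ge(1-\epsilon)\frac1n\sum_\sigma d_\sigma$, which proves the theorem.
\end{proof}

\begin{remark}
Being divisibilities, these statements can be combined at different primes. Suppose a section has annihilator $\prod\p_i^{r_i}$, where the $\p_i$ have degree one and distinct residue characteristics $p_i$. Then $wd_\sigma$ is divisible by $\prod p_i^{2r_i-2}$ and by each $p_i+1$.
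\end{remark}

\section{Level structures: uniformity in genus and gonality}\label{supersingular}

\subsection*{Preparations}
We can no longer pass freely to covers of $C$, since that changes the genus. We work on an auxiliary cover and descend a single component.

Consider valuations $v$ of $\overline K(C)$ which extend the valuation of $\overline K$, normalized by $v(p)=1$, and whose residue field is the function field of a smooth projective curve $Y_v/k$. We need two standard facts about them.

First, finitely many distinct such valuations appear as distinct components of one semistable model, so
\begin{equation}\label{genera}
\sum_v g(Y_v)\le g.
\end{equation}
Second, the restriction of $v$ to a subfield $\overline K(t)$ has a rational function field as its residue field, and the residue degree is at most the degree of $t$. So
\begin{equation}\label{gonalities}
\gon(Y_v)\le\gon(C).
\end{equation}

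Suppose $A$ has potentially good reduction at $v$ with supersingular $\p$-divisible group, and let $X$ be a coordinate on the formal group. We call $A$ \emph{balanced at $v$} if $v(X(P))=1/(p^2-1)$ for every nonzero $P\in A[\p]$. This does not depend on $X$. It is the case in which there is no canonical subgroup in the sense of \cite{Ka}.

\begin{lemma}\label{distinct}
If the $\p$-divisible groups of two families are related by a cyclic isogeny of degree greater than one, then the families are not both balanced at $v$.
\end{lemma}
\begin{proof}
Suppose the source is balanced, and let $L$ be the kernel. A coordinate on the target pulls back to a unit times $\prod_{Q\in L}(X-X(Q))$. Evaluate it at a point $P\notin L$ of order $p$. Every factor has positive valuation, and the $p$ factors with $Q\in L[p]$ have valuation $v(X(P-Q))=1/(p^2-1)$. So the image of $P$ is a point of order $p$ whose coordinate has valuation at least $p/(p^2-1)$.
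\end{proof}

\subsection*{A supersingular component}

\begin{prop}\label{drinfeld}
Let $A/C$ be nonisotrivial with $A[\p]$ constant. There are a valuation $v$ at which $A$ is balanced, a smooth projective curve $Y/k$ with the same genus and gonality as $Y_v$, and a nonconstant separable map $u:Y\to\P^1$ with the following property. For each point of $Y$ above $\P^1(\F_p)$, with ramification index $\mu$, there is an integer $j\geq1$ such that
\[\cos(2\pi/j)\in F\qquad\text{and}\qquad p+1\mid j\mu .\]
\end{prop}

\begin{proof}
Let $C'\to C$ be the connected Galois cover trivializing $A[\fl]$ for an auxiliary $\fl$, and let $\Delta$ be its group. Take a $\Delta$-equivariant model $\cC'$ as in Lemma \ref{model}. The group $\Delta$ acts on $\cA/\cC'$, preserving the $\O_F$-action, a polarization, and each section $P\in A[\p]$. Put $\omega=\omega(\cA)$.

\smallskip
\noindent\emph{Step 1: the map.}
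Let $S\subset\cC'_k$ be the zero locus of $h$. Since $d_\sigma>0$, Lemma \ref{zero} shows that there is an ordinary component on which $\omega$ has positive degree. Hence $S$ is nonempty and is not the whole fiber.

The sections $P\in A[\p]$ extend over the abelian locus, because $\cG[p]$ is finite and $\cC'$ is normal. Their images cover $\cG[p]$, because it is flat. Let $Z$ be the subscheme on which they all vanish. Its support is $S$, so it is a closed $\Delta$-stable subscheme of $\cC'$. Replacing $\cC'$ by an equivariant semistable model dominating the blowup of $Z$, we may assume that $Z$ is a Cartier divisor.

The first-order term of $P$ along $Z$ is a section
\[x_P\in H^0\bigl(Z,\omega^{-1}(-Z)|_Z\bigr).\]
It is additive in $P$, and the $x_P$ have no common zero by the definition of $Z$. They define a $\Delta$-invariant morphism $u$ from $S$ to the line $\P^1$ of one-dimensional subspaces of $\Hom(A[\p],k)$, with $u^*\O(1)=\omega^{-1}(-Z)|_S$. A point maps to $\P^1(\F_p)$ exactly when $x_P$ vanishes there for some $P\ne0$.

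By Lemma \ref{zero}, the degree of $u$ on a supersingular component $W$ is $-Z\cdot W$. Since $Z$ is a nonzero effective divisor supported on a proper part of the fiber, $Z^2<0$ by Zariski's lemma. So $u$ is nonconstant on some supersingular component $W$. Fix this $W$. No $x_P$ with $P\ne0$ vanishes identically on it.

\smallskip
\noindent\emph{Step 2: ramification on $W$.}
The fiber is reduced, so some $c\in\O_K$ generates the ideal of $Z$ at the generic point of $W$. Then $y_P=x_P/c$ is a rational section of $\omega^{-1}|_W$. It is invariant under the stabilizer $\Delta_W$ of $W$, and it is nonzero for $P\ne0$.

Over the completed local ring of $\cC'$ at a closed point of $W$, choose a coordinate $X$ on $\cG$. In this coordinate $y_P$ is the restriction of $X(P)/c$ to $W$. By Weierstrass preparation, $[p](X)$ is a unit times $\prod_P(X-X(P))$. Comparing linear terms gives
\[\prod_{P\ne0}X(P)=\text{unit}\cdot p.\]
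It follows that $p/c^{p^2-1}$ is a unit. So $A$ is balanced at the valuation $v$ of $\overline K(C)$ induced by $W$. It also follows that
\begin{equation}\label{product}
\sum_{P\ne0}\ord_z y_P=0\qquad\text{for every }z\in W(k).
\end{equation}

Let $z\in W$ lie above $\P^1(\F_p)$, with ramification index $\mu'$. The points $P$ with $x_P(z)=0$ form a line in $A[\p]$. For the $p^2-p$ points off this line, the $y_P$ have a common order $-a$ at $z$. For the $p-1$ nonzero points on it, the order is $\mu'-a$. By \eqref{product},
\begin{equation}\label{ram}
\mu'=(p+1)a.
\end{equation}

\smallskip
\noindent\emph{Step 3: descent.}
Put $Y=W/\Delta_W$. The residue extension of a Galois extension of valued fields is normal, and the decomposition group surjects onto its automorphism group. So $k(Y)$ is purely inseparable over $k(Y_v)$. Thus $Y_v$ is a Frobenius twist of $Y$, with the same genus and gonality. The map $u$ descends to $Y$.

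Let $z$ be as above. Write the ramification index of $W\to Y$ at $z$ as $ep^b$ with $p\nmid e$. There is a $\delta\in\Delta_W$ which fixes $z$ and acts on the cotangent line at $z$ by a primitive $e$th root of unity $\theta$. It acts on the abelian variety $\cA_z$ by an automorphism of some finite order $j$.

This automorphism commutes with $\O_F$ and preserves a polarization. It therefore has determinant one on the rational $\ell$-adic Tate module, which is free of rank two over $F\otimes\Q_\ell$. So $\delta+\delta^{-1}$ acts there by an element of $F\otimes\Q_\ell$. Being an endomorphism of $\cA_z$, it lies in $F$. The eigenvalues of $\delta$ are primitive $j$th roots of unity $\zeta^{\pm1}$, so $\cos(2\pi/j)\in F$.

Now $\delta^j$ acts trivially on the fiber of $\omega$ at $z$, and it fixes a rational section of $\omega^{-1}$ of order $-a$ at $z$. Considering the leading term gives $\theta^{aj}=1$, that is, $e\mid aj$. By \eqref{ram}, the ramification index of $u:Y\to\P^1$ at the image of $z$ is $\mu=(p+1)a/(ep^b)$. Hence $p+1$ divides $p^bj\mu$, and so it divides $j\mu$.

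Finally, if $u$ is inseparable, replace it by its $p$th root and repeat. This preserves the fibers above $\P^1(\F_p)$ as sets and divides each $\mu$ by $p$, so the divisibility persists.
\end{proof}

\subsection*{Conclusion of the proof}
We use the following consequence of the Riemann--Hurwitz formula. If a separable map $Y\to\P^1$ of degree $D$ is ramified at every point above $\P^1(\F_p)$, then
\begin{equation}\label{RH}
2g(Y)-2\ge-2D+(p+1)\frac D2=\frac{(p-3)D}{2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{absolute}]
Suppose first that $A$ has a section with annihilator $\p^{2r}$. In a suitable basis $e_1,e_2$ of the Tate module, every element of $H_\p$ is congruent modulo $p^{2r}$ to an upper triangular unipotent matrix. So $H_\p$ preserves the lattice $T'=\langle p^{-r}e_1,e_2\rangle$ and acts trivially on $T'/p^rT'$. Passing to the corresponding isogenous family, we may assume that $A[\p^r]$ is constant.

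\smallskip
(1) Put $\gamma=\gon(C)$ and suppose $p+1\ge2m\gamma$. Take $Y$ and $u$ from Proposition \ref{drinfeld}. All ramification indices of $u$ above $\P^1(\F_p)$ are at least $(p+1)/m\ge2\gamma$. By \eqref{gonalities} there is a nonconstant $f\in k(Y)$ of degree at most $\gamma$.

Let $Y_0$ be the smooth projective curve with function field $k(u,f)$. The map $Y\to Y_0$ has degree at most $\gamma$. So $u:Y_0\to\P^1$ is separable and is still ramified at every point above $\P^1(\F_p)$. Let $D$ be its degree. Castelnuovo's inequality gives $g(Y_0)\le(D-1)(\gamma-1)$. Together with \eqref{RH}, this gives
\[\frac{(p-3)D}{2}<2D(\gamma-1).\]
Thus $p+1<4\gamma$. This is a contradiction, since $m\ge6$.

\smallskip
(2) Suppose $\cos\frac{2\pi}{p+1}\notin F$, so that in particular $p\geq7$. Then $p+1$ divides no $j$ with $\cos(2\pi/j)\in F$. In Proposition \ref{drinfeld} we therefore always have $\mu\ge2$, and hence $\deg u\geq2$. By \eqref{RH}, $g(Y_v)\ge(p-1)/2$.

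There are at least $p^{r-1}$ cyclic subgroups $L\subset A[\p^r]$ of order $p^{r-1}$. For each of them $(A/L)[\p]$ is contained in $A[\p^r]/L$, so it is constant. The preceding paragraph gives a valuation $v_L$ at which $A/L$ is balanced, with $g(Y_{v_L})\ge(p-1)/2$.

Distinct subgroups $L$ define nonhomothetic lattices in the rational Tate module. The corresponding $\p$-divisible groups are thus related by cyclic isogenies of degree greater than one. By Lemma \ref{distinct} the valuations $v_L$ are distinct, and \eqref{genera} gives $g\ge\frac12(p-1)p^{r-1}$.
\end{proof}

Corollary \ref{lowgenus} is the case $r=1$ of (2).

\end{document}
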